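\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\D}{\mathbf{D}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\h}{\mathbf{H}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\p}{\mathbf{P}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\Fd}{\mathfrak{d}}
\newcommand{\hd}{\widehat{\mathfrak{d}}}
\newcommand{\Fm}{\mathfrak{m}}
\newcommand{\Fg}{\mathfrak{g}}
\newcommand{\Fh}{\mathfrak{h}}
\newcommand{\FC}{\mathfrak{C}}
\newcommand{\ac}{\mathbf{a}_\epsilon}
\newcommand{\dpath}{d_{\mathrm{path}}}
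\newcommand{\ddbl}{d_{\mathrm{dbl}}}
\newcommand{\CLE}{\mathrm{CLE}}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ol}{\overline}

\begin{document}

\title[Sharp tightness for non-simple CLE metrics]{Sharp tightness estimates for metrics on non-simple conformal loop ensemble gaskets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ambrosio, Miller, and Yuan proved tightness for a large class of approximate metrics on the $\CLE_{\kappa'}$ gasket, $\kappa'\in(4,8)$, by means of a H\"older estimate with superpolynomial tails. We prove the optimal form of this estimate. Let $\Fm(s)$ be the typical distance at scale $s$ and let $n\ge\log\delta^{-1}$. Off an event of probability $e^{-n}$, all points at path distance $\delta$ are at distance $O(n\,\Fm(\delta/\sqrt n))$, up to the microscopic error and uniformly in the approximation. For every non-trivial limiting metric we prove the matching lower bound. In particular, the canonical geodesic and resistance metrics have modulus of continuity of exact order $\delta^\alpha(\log\delta^{-1})^{1-\alpha/2}$ and diameter tail $\exp(-\Theta(t^{2/(2-\alpha)}))$, where $\alpha$ is the respective scaling exponent. We also find the exact order of the smallest geodesic distances. The main tool is a decoupling inequality for the CLE in arbitrarily many disjoint balls.
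\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\parindent 0pt
\setlength{\parskip}{0.2cm}

\section{Introduction}

\subsection{Overview}

The conformal loop ensemble $\CLE_{\kappa'}$ \cite{She09} is a random family of non-crossing loops which models the interfaces of critical planar lattice systems. For $\kappa'\in(4,8)$ the loops touch themselves and one another, and the gaskets that they enclose play the role of the critical clusters.

Ambrosio, Miller, and Yuan \cite{AMY} introduced a class of approximate metrics on these gaskets, containing approximations of the chemical distance and of the effective resistance, and proved that they are tight after normalization. Building on this, Miller and Yuan constructed the canonical geodesic metric \cite{MYa} and the canonical resistance metric \cite{MYb}. For $\kappa'=6$ these are the scaling limits of the corresponding metrics of critical percolation \cite{DMMY}.

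The tightness theorem rests on a uniform H\"older estimate: for some small exponent, the H\"older constant exceeds $t$ with probability $O(t^{-b})$ for every $b$. For the two canonical metrics, which scale with an exponent $\alpha$, the later papers give H\"older continuity with every exponent below $\alpha$. These results give no exponential moment, and they do not say what happens at the exponent $\alpha$.

The aim of this paper is to find the correct modulus of continuity and the correct tail in the tightness theorem. The answer has the same form for all metrics in the class. A ball of radius $\delta$ contains about $n$ boxes of size $\delta/\sqrt n$. With probability $e^{-O(n)}$ a cluster runs through a positive fraction of them in series, which produces $n$ times the typical distance across one box. We show that this is optimal up to constants.

\subsection{Approximate CLE metrics}\label{se:setup}

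Fix $\kappa'\in(4,8)$ and let $\Gamma$ be a nested $\CLE_{\kappa'}$ in $\D$. The \emph{cluster} $\Upsilon$ of a loop is the gasket of the loops inside it. It is a complete metric space mapped into the plane, in which $\dpath(x,y)$ is the infimum of the Euclidean diameters of the curves from $x$ to $y$ that cross no loop. A \emph{path} always means a continuous path in a cluster. Let $\Upsilon_0$ be the cluster of the outermost loop around $0$, and let $\FC$ be the collection of simply connected regions that are cut out of a cluster by finitely many loops.

Let $\epsilon\ge0$. An \emph{approximate $\CLE_{\kappa'}$ metric} \cite[Definition~1.5]{AMY} assigns to each $V\in\FC$ a random symmetric function $\Fd^V_\epsilon$ of two points of $\ol V\cap\Upsilon$. These functions satisfy the triangle inequality and a list of axioms with constants $c_{\rm s}$ and $c_{\rm p}(N)$. We omit $V$ when it is the whole inside of the loop. For $\epsilon=0$ the functions are continuous and vanish on the diagonal. One then speaks of a \emph{$\CLE_{\kappa'}$ metric}, and we drop the subscript. We use the following axioms directly.

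\textbf{Locality.} For an open ball $B$, let $\Gamma|_B$ be the set of arcs of loops contained in $B$, and call $(\Fd_\epsilon^V)_{V\Subset B}$ the internal metrics in $B$. Their conditional law given $\Gamma$ is a function of $\Gamma|_B$ which commutes with translations. Balls with disjoint closures have conditionally independent internal metrics. The same function defines the internal metrics on all gaskets of a CLE in any disc contained in $\D$, away from the boundary of the disc.

In \cite{AMY} the Markovian property and the translation invariance are written for $\Upsilon_0$, and are extended to other clusters and domains in Remark~1.11 and Section~3.1. We take the formulation above as part of the definition. It is evident for geodesic approximation schemes. For the canonical metrics it is contained in \cite[Theorem~1.8]{MYa} and \cite[Theorem~1.7]{MYb}.

\textbf{Series law} (for $\epsilon=0$). If $z_1$ separates $x$ from $y,z_2$, and $z_2$ separates $y$ from $x,z_1$, then $\Fd(x,y)\ge\Fd(x,z_1)+\Fd(z_2,y)$.

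\textbf{Generalized parallel law.} If $z_1,\dots,z_N$ have mutual distances at least $c_{\rm s}\epsilon$ and separate $x$ from $y$ in $\ol V\cap\Upsilon$, then
\[ c_{\rm p}(N)\,\Fd^V_\epsilon(x,y)\ge\min_i\Fd^W_\epsilon(x,z_i) \]
for $W=V$. When $\epsilon=0$, this holds for every region $W\subseteq V$ whose closure contains the component of $x$.

The axioms give no information below the scale $\epsilon$. One therefore fixes $\ac>0$ and sets
\[ \hd^V_\epsilon(x,y)=\inf_{x=u_0,\dots,u_m=y}\ \sum_i\begin{cases}\ac&\text{if $\dpath(u_{i-1},u_i)<\epsilon$ within $\ol V$,}\\ \Fd^V_\epsilon(u_{i-1},u_i)&\text{otherwise.}\end{cases} \]
For $\epsilon=0$ we put $\mathbf a_0=0$ and $\hd=\Fd$. Let $c_0=1\vee10c_{\rm s}$. For $c_0\epsilon<s\le1$, let $\Fm_\epsilon(s)$ be the median distance across the region between two intersecting loops at scale $s$, which is denoted by $\Fm^s_\epsilon$ in \cite[Section~3.1]{AMY}. Put $\Fm_\epsilon(s)=0$ for $s\le c_0\epsilon$, and $\Fm_\epsilon=\Fm_\epsilon(1)$.

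A family $(\Fd_\epsilon)$ is a \emph{good approximation scheme} \cite[Definition~1.6]{AMY} if two conditions hold. First, $\ac=o(\epsilon^{a_0}\Fm_\epsilon)$ for some $a_0>0$. Second, with probability tending to $1$, all steps of $\dpath$-length less than $\epsilon$ at a fixed distance from $\Upsilon\setminus\ol V$ have $\Fd_\epsilon^V$-length at most $\ac$. The main result \cite[Theorem~1.12]{AMY} is that $\Fm_\epsilon^{-1}\Fd_\epsilon$ is then tight. It is deduced from an estimate for $\hd_\epsilon$ \cite[Proposition~5.17]{AMY}, and we also state our estimates for $\hd_\epsilon$. Note that $\Fd_\epsilon\le\hd_\epsilon$ on the event in the second condition, and always for geodesic schemes.

\subsection{Main results}

Fix $K=\ol{B(0,r)}$, where $r<1$ is large enough that $\p[\Upsilon_0\subseteq K]>0$. Let $\ddbl=2-(12-\kappa')(4+\kappa')/(8\kappa')$ be the double point dimension of $\SLE_{\kappa'}$, and fix any $0<\zeta<1\wedge\ddbl$. Set
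\[ \Fg_\epsilon(s)=\Fm_\epsilon(s)+(s/\epsilon)^\zeta\ac, \]
so that $\Fg_0=\Fm$. A region $V\in\FC$ \emph{accommodates} a path $\gamma\colon[0,1]\to\Upsilon$ if $\ol V$ contains all points within $\dpath$-distance $\diam(\gamma)$ of $\gamma$. The modulus of continuity of the approximate metric is
\[ \omega_\epsilon(\delta)=\sup\hd^V_\epsilon(\gamma(0),\gamma(1)), \]
where the supremum is over all clusters, all paths $\gamma\subseteq K$ with $\diam(\gamma)\le\delta$, and all $V$ that accommodate $\gamma$.

\begin{theorem}\label{th:upper}
There is a constant $C$, depending only on $\kappa',c_{\rm s},c_{\rm p},r,\zeta$, such that every approximate $\CLE_{\kappa'}$ metric satisfies
\[ \p\Big[\omega_\epsilon(\delta)>C\big(n\,\Fg_\epsilon(\delta/\sqrt n)+\ac\big)\Big]\le e^{-n}\qquad\text{for }\delta\in(0,2],\ n\ge4\vee\log\delta^{-1}. \]
\end{theorem}

For good schemes this upgrades tightness to tightness with tails that are lighter than exponential.

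\begin{corollary}\label{co:good}
Consider a good approximation scheme and let $\zeta\le a_0$. For all small $\epsilon$ and all $t>0$,
\[ \p\left[\sup_{\delta\le2}\frac{\Fm_\epsilon^{-1}\omega_\epsilon(\delta)}{\delta^\zeta(\log(4/\delta))^{1-\zeta/2}+\epsilon^\zeta}>t\right]\le C\exp\big(-ct^{2/(2-\zeta)}\big). \]
\end{corollary}

Theorem~\ref{th:upper} is sharp for every non-trivial $\CLE_{\kappa'}$ metric, whether or not it is scale covariant. For a cluster $\Upsilon$ let
\[ \omega_\Upsilon(\delta)=\sup\{\Fd(x,y):x,y\in\Upsilon,\ \dpath(x,y)<\delta\}. \]

\begin{theorem}\label{th:sharp}
Let $\Fd$ be a non-trivial $\CLE_{\kappa'}$ metric. There are deterministic $c,C,n_0>0$ such that the following hold.
\begin{enumerate}[(i)]
\item For $\delta\in(0,2]$ and $n\ge n_0\vee\log\delta^{-1}$,
\[ \p\big[\Upsilon_0\subseteq K,\ \omega_{\Upsilon_0}(\delta)\ge cn\,\Fm(\delta/\sqrt n)\big]\ge e^{-n}. \]
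\item Almost surely, for every cluster $\Upsilon\subseteq K$ and all sufficiently small $\delta$,
\[ c\le\frac{\omega_\Upsilon(\delta)}{\log(\delta^{-1})\,\Fm\big(\delta/\sqrt{\log\delta^{-1}}\big)}\le C. \]
\end{enumerate}
\end{theorem}

The canonical metrics satisfy $\Fm(s)=s^\alpha\Fm(1)$ with $\ddbl\le\alpha\le1+2/\kappa'$, by \cite[Theorem~1.5]{MYa} and \cite[Theorem~1.2]{MYb}. The two theorems above therefore give the following.

\begin{corollary}\label{co:canonical}
Let $\Fd$ be the canonical geodesic or resistance metric, with exponent $\alpha$. For large $t$,
\[ \exp\big(-Ct^{2/(2-\alpha)}\big)\le\p\Big[\Upsilon_0\subseteq K,\ \sup_{x,y\in\Upsilon_0}\Fd(x,y)>t\Big]\le\exp\big(-ct^{2/(2-\alpha)}\big). \]
Almost surely, every cluster $\Upsilon\subseteq K$ satisfies $\omega_\Upsilon(\delta)\asymp\delta^\alpha(\log\delta^{-1})^{1-\alpha/2}$ for small $\delta$. In particular $\Fd$ is not $\alpha$-H\"older with respect to $\dpath$.
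\end{corollary}

For the geodesic metric we also obtain the sharp form of non-degeneracy. Let $\underline\omega_\Upsilon(\delta)=\inf\{\Fd(x,y):x,y\in\Upsilon,\ \dpath(x,y)\ge\delta\}$.

\begin{theorem}\label{th:geodesic}
Let $\Fd$ be the canonical geodesic metric. There are $c,C,n_0,\delta_0>0$ such that for $\delta\le\delta_0$ and $n\ge n_0\vee\log\delta^{-1}$,
\begin{align*}
\p\big[\Upsilon_0\subseteq K,\ \underline\omega_{\Upsilon_0}(\delta)<c\,\delta^\alpha n^{1-\alpha}\big]&\le e^{-n},\\
\p\big[\Upsilon_0\subseteq K,\ \underline\omega_{\Upsilon_0}(\delta)\le C\delta^\alpha n^{1-\alpha}\big]&\ge e^{-n}.
\end{align*}
Almost surely, every cluster $\Upsilon\subseteq K$ satisfies $\underline\omega_\Upsilon(\delta)\asymp\delta^\alpha(\log\delta^{-1})^{1-\alpha}$ for small $\delta$.
\end{theorem}

The results are sharp up to constants only. We do not show that the ratio in Theorem~\ref{th:sharp}(ii) converges. As in \cite[Proposition~5.17]{AMY}, we stay away from $\partial\D$.

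\subsection{Relationship with other work}

\subsubsection{CLE metrics}
The closest earlier results are \cite[Theorem~1.15 and Proposition~5.17]{AMY} and \cite[Proposition~1.9]{MYa}. The latter bounds the geodesic distances at path distance $\delta$ between $\delta^{\alpha+a}$ and $\delta^{\alpha-a}$, for any $a>0$, off an event of superpolynomially small probability. Corollary~\ref{co:canonical} and Theorem~\ref{th:geodesic} give the exact order on both sides. The resistance analog of the $\delta^{\alpha\pm a}$ bounds is in \cite{MYb}. Our proof takes the superpolynomial estimate of \cite{AMY} as an input, and it does not replace that work.

\subsubsection{SLE and percolation}
Holden and Yuan \cite{HY} found the modulus of continuity of SLE in its natural parameterization up to constants. Their results, and their passage from two-sided tail bounds to an exact modulus, are the model for ours. The balance between $n$ boxes and a probability $e^{-n}$ also governs the volume of the largest critical percolation cluster \cite{Kiss}.

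\subsubsection{Spatial independence}
The use of the Gaussian free field (GFF) to obtain approximate independence for non-simple CLE appears in \cite[Section~7.4]{HL} and in \cite{AMYa}. The idea of looking for one good annulus among many concentric ones comes from \cite{MQ,AMYa}. What we need beyond this is a product bound for any number of balls of different sizes, with a bounded loss per ball.

\subsection{Proof strategy and outline}

Section~\ref{se:prelim} collects the results that we use. Section~\ref{se:indep} proves the decoupling inequality. It holds for events of the GFF by the Cameron--Martin theorem. The GFF in a ball does not determine the loops in that ball, but we show that only a finite link pattern is missing. Every unlikely local event of the CLE can then be enclosed in an unlikely local event of the GFF.

In Section~\ref{se:upper} we cut a ball into $n$ squares and keep subdividing those in which the estimate of \cite{AMY} fails. By the decoupling inequality, the total number of subdivisions is $O(n)$ with probability $1-e^{-n}$. This proves Theorem~\ref{th:upper}.

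In Section~\ref{se:sharp} we keep the tip of a loop close to its starting point in the conformal sense. This forces the loop into a spiral with about $\sqrt n$ turns. The loop must then leave the spiral in order to close, and on the way it creates order $n$ cut points in series. This proves Theorem~\ref{th:sharp}. Section~\ref{se:geo} proves Theorem~\ref{th:geodesic}.

\subsection*{Notation}
Constants $c,C$ may change from line to line, and $\asymp$ denotes equality up to such constants. In Sections~\ref{se:indep} and~\ref{se:upper} they depend neither on $\epsilon$ nor on the metric. We write $A(z,r_1,r_2)$ for an open annulus, $2B$ for the ball concentric with $B$ of twice the radius, and $K'=\ol{B(0,(1+r)/2)}$. The notations $\diam$ and $\dist$ are Euclidean.

\section{Preliminaries}\label{se:prelim}

This section recalls the exploration of the CLE, its coupling with the GFF, and the estimates that we take from \cite{AMY}.

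\subsection{The exploration tree}\label{se:tree}

We refer to \cite{She09} and \cite[Section~2.1]{AHPS}. The branch of the exploration tree of $\Gamma$ towards $0$ is a radial $\SLE_{\kappa'}(\kappa'-6)$. Let $e^{iw_t}$ be its driving function and $e^{io_t}$ the image of its force point. The angle $\theta=w-o\in[0,2\pi]$ starts from $0$, and away from $\{0,2\pi\}$ it satisfies
\begin{equation}\label{eq:theta}
d\theta_t=\sqrt{\kappa'}\,dB_t+\frac{\kappa'-4}{2}\cot(\theta_t/2)\,dt,\qquad do_t=-\cot(\theta_t/2)\,dt.
\end{equation}
During each excursion of $\theta$ the branch draws an arc of a loop. This loop is outermost if $\theta$ has not reached $2\pi$ earlier. Given the past at a stopping time inside an excursion, the rest of the loop is a chordal $\SLE_{\kappa'}$ from the tip to the force point.

We also use the domain Markov property \cite[Lemma~3.2]{GMQ}. If we remove from a simply connected open set the outermost loops not contained in it, together with their interiors, then the remaining components carry conditionally independent CLEs.

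\subsection{Imaginary geometry and space-filling SLE}\label{se:ig}

For a disc $U$, let $\p_U$ be the following coupling \cite{MS17}. The field $h$ is a GFF in $U$ whose boundary values are bounded in terms of $\kappa'$. It generates a space-filling $\SLE_{\kappa'}$ loop $\eta'\colon[0,T']\to\ol U$ based at the lowest point of $U$, and a nested $\CLE_{\kappa'}$ $\Gamma$. The metrics are sampled given $\Gamma$, independently of $h$. The coupling is compatible with translations and scalings. Let $\chi=\sqrt{\kappa'}/2-2/\sqrt{\kappa'}$, and let $\CF_S$ be the $\sigma$-algebra generated by $h|_S$ modulo $2\pi\chi$. We use three standard facts.

\textbf{(S1)} The unordered collection of maximal segments of $\eta'$ in a relatively open set $S$ is determined by the field, modulo $2\pi\chi$, in any neighborhood of $\ol S$. If $S\Subset U$, the rule does not depend on $U$. This follows from the locality of flow lines; see \cite[Lemma~2.4]{GMS}.

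\textbf{(S2)} Let $(L,R)$ be the boundary length process of $\eta'$ with respect to an independent quantum disk \cite{DMS,AG,GHS}. Call $[a,t]$ \emph{sealed} if $L\ge L_t$ and $R\ge R_t$ on $[a,t]$. If $[a,t]$ is sealed, then $\eta'[a,t]\cap\eta'[t,T']$ contains no non-trivial curve. Otherwise it contains one starting from $\eta'(t)$. (For intervals with rational endpoints this is the adjacency rule of the mated-CRT map. The first assertion extends to all times by Baire's theorem.) A \emph{bubble} is a non-degenerate sealed interval $[s,t]$ that cannot be extended to the left, that is, a $\pi/2$-cone interval. It satisfies $\eta'(s)=\eta'(t)$. Almost surely, bubbles are nested or disjoint, distinct bubbles have no common endpoint, and non-degenerate monotone limits of bubbles are bubbles.

\textbf{(S3)} The loops of $\Gamma$ are exactly the non-constant curves obtained by running $\eta'$ over a bubble and skipping all strictly smaller bubbles. Indeed, the bubbles are the intervals in which $\eta'$ fills a monochromatic component. The branch towards $z$ is $\eta'$ with the bubbles completed before $z$ skipped, and its angle lies in $\{0,2\pi\}$ exactly when it enters a bubble containing $z$. A loop is completed by heading for the force point, hence by entering no further bubble. See \cite{DMS,GHS} and \cite[Section~2.1]{AHPS}, and \cite{BHS} for this description when $\kappa'=6$.

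\subsection{Estimates for CLE metrics}\label{se:input}

By \cite[Lemmas~1.7 and~3.8]{AMY}, we have $\Fm_\epsilon(\lambda s)\le\lambda^{\ddbl+o(1)}\Fm_\epsilon(s)$ as $\lambda\to0$, uniformly in the class. Hence there is $\lambda_0>0$ with
\begin{equation}\label{eq:decay}
\Fg_\epsilon(\lambda s)\le\lambda^\zeta\Fg_\epsilon(s)\qquad\text{for }\lambda\le\lambda_0,\ s\le1.
\end{equation}
Suppose that $\Fd$ is a non-trivial $\CLE_{\kappa'}$ metric. By \cite[Theorems~1.14 and~1.16]{AMY}, we have $\Fm(s)\asymp\Fm(s')$ whenever $s\asymp s'$. Moreover, the rescaled metrics $\Fm(s)^{-1}\Fd(s\,\cdot,s\,\cdot)$, $s\le1$, are tight, and their subsequential limits are positive off the diagonal.

\begin{definition}
A \emph{cage} with center $z$ and radii $\rho<R$ is a finite set $S$ of cluster points in $A(z,\rho,R)$ which meets every path from $B(z,\rho)$ to $\partial B(z,R)$, and whose points in any one cluster have mutual distances at least $\rho$. Its \emph{cells} are the components of $\Upsilon\setminus S$ that meet $B(z,\rho)$, where $\Upsilon$ ranges over the clusters. The \emph{ports} of a cell are its boundary points, which lie in $S$. The cage has \emph{cost at most $u$} if $\hd_\epsilon^W(p,p')\le u$ for any two ports $p,p'$ of a cell, where $W$ is the smallest region containing the simple paths from $p$ to $p'$ in that cell.
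\end{definition}

If $\rho>c_0\epsilon$, then the monotonicity axiom gives
\begin{equation}\label{eq:mon}
\hd^V_\epsilon(p,p')\le C(u+\ac)\quad\text{whenever $\ol V$ contains the cell;}
\end{equation}
see the proof of \cite[Lemma~5.15]{AMY}. The generalized parallel law also holds for $\hd_\epsilon$ \cite[Section~1.2]{AMY}.

\begin{proposition}[{\cite[Lemma~5.15]{AMY}}]\label{pr:input}
For each $b>0$ there is $N$ such that the following holds for each $r'<1$. Let $U=B(w,s)\subseteq\D$, $z\in B(w,r's)$, and $\lambda\in(0,1)$. With $\p_U$-probability $1-O(\lambda^b)$ there is a cage with center $z$, radii $\lambda s$ and $\lambda^{1/2}s$, and at most $N$ points. If $\lambda s>c_0\epsilon$, it can be required to have cost at most $C\Fg_\epsilon(s)$.
\end{proposition}

We have stated the lemma for the rescaled metric \cite[Lemma~1.7]{AMY} and for all clusters \cite[Remark~1.11]{AMY}. The standing assumption of Section~5 of that paper serves to absorb $\epsilon^{-\zeta}\ac$ into $\Fm_\epsilon$, and we have kept this term instead. The estimates are used in the same way in \cite[Lemma~5.20]{AMY} and \cite[Proposition~1.9]{MYa}.

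\section{Spatial independence}\label{se:indep}

The purpose of this section is to prove the two propositions below. An event is \emph{local in $B$} if it is determined by $\Gamma|_B$ and the internal metrics in $B$. It then makes sense under $\p_U$ for each disc $U$ with $B\Subset U\subseteq\D$. We write $\p=\p_\D$.

\begin{definition}
An event $E$ is \emph{$p$-rare in $B$} if it is local in $B$ and there is $F\in\CF_B$ such that $\p[F]\le p$ and $\p[E\mid\Gamma]\le p$ almost surely on $F^c$.
\end{definition}

A union of $m$ events that are $p$-rare in balls contained in $B$ is $mp$-rare in $B$. Below, $\nu\in(0,1)$ is the constant of Lemma~\ref{le:gff}.

\begin{proposition}\label{pr:product}
Let $2B_1,\dots,2B_n\subseteq\D$ be disjoint balls and let $E_i$ be $p_i$-rare in $B_i$. Then $\p[\bigcap_iE_i]\le\prod_i(Cp_i^\nu)$.
\end{proposition}

\begin{proposition}\label{pr:rare}
For each $q>0$ there are a finite family $\Pi$ of discs containing $B(0,8)$ and a constant $C$ with the following property. Let $z$ and $\rho$ be rational, let $J\ge1$, and put $\rho_j=16^{-j}\rho$. Suppose that the discs $z+\rho_j\pi$, for $1\le j\le J$ and $\pi\in\Pi$, lie in $\D$. Let $E$ be local in $B(z,2\rho_J)$ and have probability at most $p$ for the CLE in each of these discs. Then $E$ is $(q^J+CJp^{\nu/2})$-rare in $B(z,\rho)$.
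\end{proposition}

\subsection{Events of the field}

\begin{lemma}\label{le:gff}
Let $(S,S^+)$ be either $(B(0,4),B(0,8))$ or $(A(0,1,4),A(0,\frac12,8))$. There are $\nu\in(0,1)$ and $C$, depending only on $\kappa'$, such that the following holds. Let $S_i=z_i+\rho_iS$, and suppose that the sets $S_i^+=z_i+\rho_iS^+$, $i\le n$, are disjoint. Let $U$ and $U_i$ be discs with $S_i^+\subseteq U\cap U_i$. Then for $F_i\in\CF_{S_i}$,
\[ \p_U\Big[\bigcap_iF_i\Big]\le\prod_i\big(C\,\p_{U_i}[F_i]^\nu\big). \]
\end{lemma}

\begin{proof}
In $S_i^+$ write $h=h_i+\Fh_i$, where $\Fh_i$ is harmonic and $h_i$ is a zero-boundary GFF with law $\mathbf Q_i$. The $h_i$ are independent of each other and of $(\Fh_i)_i$. Fix a ball or annulus $S'$ with $S\Subset S'\Subset S^+$, and a smooth function $\psi$ supported in $S'$ and equal to $1$ on $S$. Let $S_i'$ and $\psi_i$ be their rescaled copies. Let $c_i$ be the multiple of $2\pi\chi$ closest to the mean of $\Fh_i$ on $S_i'$, and put $f_i=\psi_i(\Fh_i-c_i)$. Then $F_i$ occurs for $h$ if and only if it occurs for $h_i+f_i$. The Poincar\'e inequality gives
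\[ \|f_i\|_\nabla^2\le C(1+Y_i),\qquad Y_i=\frac1{2\pi}\int_{S_i'}|\nabla\Fh_i|^2. \]
By the Cameron--Martin theorem and H\"older's inequality, for $t\le1/2$ and deterministic $f$,
\begin{equation}\label{eq:cm}
\mathbf Q_i[h_i+f\in F_i]\le\mathbf Q_i[F_i]^te^{t\|f\|_\nabla^2},\qquad
\mathbf Q_i[F_i]^2\le\mathbf Q_i[h_i+f\in F_i]\,e^{\|f\|^2_\nabla}.
\end{equation}

The mean of $h$ is a bounded harmonic function, so $Y_i\le C+2Y_i^0$, where $Y_i^0$ is defined from the centered field. The sum $\sum_iY_i^0$ is a non-negative quadratic form of that field. Let $\mathsf T$ be the corresponding operator on the Dirichlet space of $U$. Harmonic extension decreases the energy in each of the disjoint sets $S_i^+$, so $\|\mathsf T\|\le1$. By the mean value property, each partial derivative of $\Fh_i$ at a point of $S_i'$ is a linear functional of norm at most $C/\rho_i$. Integrating over $S_i'$ gives $\E[Y_i^0]\le C$, so $\operatorname{tr}\mathsf T\le Cn$. Thus for $u\le1/4$,
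\[ \E\big[e^{u\sum_iY_i^0}\big]=\det(1-2u\mathsf T)^{-1/2}\le e^{2u\operatorname{tr}\mathsf T}\le C^n. \]
For a small constant $t$, the first inequality in \eqref{eq:cm} now yields $\p_U[\bigcap_iF_i]\le\prod_i(C\mathbf Q_i[F_i]^t)$.

Under $\p_{U_i}$ we also have $\E[Y_i]\le C$, so $\|f_i\|_\nabla\le C$ with probability at least $1/2$. The second inequality in \eqref{eq:cm} gives $\mathbf Q_i[F_i]^2\le C\p_{U_i}[F_i]$. The lemma follows with $\nu=t/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:product}]
Let $F_i$ be as in the definition of rarity. By locality,
\[ \p\Big[\bigcap_iE_i\Big]=\E\prod_i\p[E_i\mid\Gamma]\le\E\prod_i(p_i+\mathbf 1_{F_i}). \]
Expanding the product and applying Lemma~\ref{le:gff} to each term bounds this by $\prod_i(p_i+Cp_i^\nu)$.
\end{proof}

\subsection{Recovering the loops}

In the rest of this section $A=A(0,1,4)$ and $B=B(0,4)$, and $U$ is a disc containing $B(0,8)$. By the case $n=1$ of Lemma~\ref{le:gff}, the measures $\p_U$ are mutually absolutely continuous on $\CF_B$.

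\begin{lemma}\label{le:pattern}
There is a random variable $\beta$ with the following properties.
\begin{enumerate}[(i)]
\item It takes values in a finite set, which is determined by $\CF_A$ in a way that does not depend on $U$.
\item Its conditional law given $\CF_B$ is $\CF_A$-measurable.
\item $\Gamma|_{B(0,2)}=\Phi(h|_B,\beta)$, where the map $\Phi$ does not depend on $U$ and sees the field only modulo $2\pi\chi$.
\end{enumerate}
\end{lemma}

\begin{proof}
The curve $\eta'$ makes finitely many crossings of $A(0,2,3)$, alternately inward and outward. By (S1) they are determined by $\CF_A$, and we enumerate them by an $\CF_A$-measurable rule. Let $\beta$ record, for each outward crossing, which inward crossing follows it, if any. This gives (i). Two such successive crossings lie on one segment of $\eta'$ in $\ol U\setminus\ol{B(0,2)}$. By (S1), $\beta$ is therefore determined by the field outside $B(0,3/2)$, and (ii) follows from the Markov property of the GFF.

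The segments of $\eta'$ in $B(0,3)$ that meet $\ol{B(0,2)}$ are determined by $\CF_B$. Each begins with an inward crossing and ends with an outward crossing, so $\beta$ determines their order. Thus $(h|_B,\beta)$ determines the open set of times $\CT=(\eta')^{-1}(B(0,2))$ as an ordered set, together with the restriction of $\eta'$ to it. We show that these data determine $\Gamma|_{B(0,2)}$.

Let $a<t$ lie in $\CT$. By (S2), $[a,t]$ is sealed if and only if no non-trivial curve in $\eta'[a,t]\cap\eta'[t,T']$ starts from $\eta'(t)$. This can be tested in an arbitrarily small neighborhood of $\eta'(t)$, so it is determined by the data. A bubble with one endpoint in $\CT$ has both endpoints in $\CT$. Since $\CT$ is open, the data determine all such bubbles.

Call a compact set $I\subseteq\CT$ a \emph{trace} if its bounded complementary intervals are interiors of bubbles, and no other bubble has an endpoint in $I\setminus\{\min I,\max I\}$. The data determine the traces. By (S3), an arc of a loop that does not pass through the starting point of the loop is $\eta'|_I$ for a trace $I$. Conversely, let $I$ be a trace on which $\eta'$ is not constant. By nesting, each bubble lies in the closure of a gap of $I$, or contains $I$, or misses $(\min I,\max I)$. Hence $\eta'|_I$ is an arc of the loop associated with the smallest bubble containing $I$. The remaining arcs are obtained by joining a trace that ends at $t$ to a trace that begins at $s$, where $[s,t]$ is a bubble. This proves (iii).
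\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:rare}]
Enumerate the discs with rational center and radius that contain $B(0,8)$ as $\pi_1,\pi_2,\dots$. Let $\phi_i(b)=\p_{\pi_i}[\beta=b\mid\CF_B]$, which is $\CF_A$-measurable. Let $H\in\CF_A$ be the event that for each $b$,
\[ \text{either $\phi_i(b)=0$ for all $i$,}\quad\text{or $\phi_i(b)\ge1/M$ for some $i\le M$.} \]
Only finitely many $b$ are relevant, so $\p_{\pi_1}[H]\to1$ as $M\to\infty$. Fix $M$ with $C\p_{\pi_1}[H^c]^\nu\le q$, where $C$ is as in Lemma~\ref{le:gff}, and let $\Pi=\{\pi_1,\dots,\pi_M\}$. Let $H_j$ be the copy of $H$ for the annulus $z+\rho_jA$. The annuli $A(z,\rho_j/2,8\rho_j)$ are disjoint, so
\begin{equation}\label{eq:noH}
\p\Big[\bigcap_{j\le J}H_j^c\Big]\le q^J.
\end{equation}

By locality, $E'=\{\p[E\mid\Gamma]>\sqrt p\}$ is an event of $\Gamma|_{B(z,2\rho_J)}$, and it is the same event in every ambient disc. It has probability at most $\sqrt p$ in each disc $U_{ij}=z+\rho_j\pi_i$, $i\le M$. Set
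\[ F_{ij}=\big\{\p_{U_{ij}}[E'\mid\CF_{z+\rho_jB}]\ge1/M\big\}. \]
Markov's inequality gives $\p_{U_{ij}}[F_{ij}]\le M\sqrt p$, and then Lemma~\ref{le:gff} gives $\p[F_{ij}]\le Cp^{\nu/2}$.

We claim that $E'\cap H_j\subseteq\bigcup_{i\le M}F_{ij}$ up to a $\p$-null set. Rescale so that $z=0$ and $\rho_j=1$. The unit disc becomes one of the discs $\pi_{i'}$, and almost surely $\phi_{i'}(\beta)>0$. On $H$ we therefore have $\phi_i(\beta)\ge1/M$ for some $i\le M$. If $E'$ occurs, then $\Phi(h|_B,\beta)$ satisfies $E'$. By Lemma~\ref{le:pattern}(iii), $\p_{\pi_i}[E'\mid\CF_B]\ge\phi_i(\beta)\ge1/M$, which proves the claim.

The event $F=\bigcap_jH_j^c\cup\bigcup_{i,j}F_{ij}$ belongs to $\CF_{B(z,\rho)}$ and contains $E'$. By \eqref{eq:noH} it has probability at most $q^J+CJp^{\nu/2}$. On $F^c$ we have $\p[E\mid\Gamma]\le\sqrt p$.
\end{proof}

\section{Proof of the upper bound}\label{se:upper}

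We deduce Theorem~\ref{th:upper} from the following statement, which is used again in Section~\ref{se:geo}.

\begin{proposition}\label{pr:cover}
Let $X$ be a deterministic union of $n$ balls of radius $s\le1$. There is a random variable $Z$ with $\E[e^Z]\le e^{Cn}$ such that, for every path $\gamma\subseteq X\cap K$ and every $V$ that accommodates it,
\[ \hd^V_\epsilon(\gamma(0),\gamma(1))\le C\big(Z\,\Fg_\epsilon(s)+\ac\big). \]
\end{proposition}

\subsection{Good and bad squares}

\begin{lemma}\label{le:cage}
For each $b>0$ there are $N,C$ such that the following holds for all rational $z\in K'$, rational $\ell\le1$, and sufficiently small rational $\lambda$. Let $G(z,\ell,\lambda)$ be the event that there is a cage with center $z$, radii $\lambda^4\ell$ and $\lambda^2\ell$, and at most $N$ points, which has cost at most $C\sup_{\sigma\le\ell}\Fg_\epsilon(\sigma)$ in case $\lambda^4\ell>c_0\epsilon$. Then $G(z,\ell,\lambda)^c$ is $C\lambda^b$-rare in $B(z,\lambda\ell)$.
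\end{lemma}

\begin{proof}
Apply Proposition~\ref{pr:rare} with $q=16^{-b}$, $\rho=\lambda\ell$, and $J=\lfloor\log_{16}\lambda^{-1}\rfloor$. The event is local in $B(z,2\rho_J)$, since $\rho_J\ge\lambda^2\ell$. For small $\lambda$, each disc $z+\rho_j\pi$ lies in $\D$ and has radius $\sigma\in[\lambda^2\ell,\ell]$. Thus $\lambda^4\ell/\sigma\le\lambda^2$ and $(\lambda^4\ell\sigma)^{1/2}\le\lambda^2\ell$. By Proposition~\ref{pr:input}, for any $b'$ and a suitable $N$, the event fails with probability $O(\lambda^{b'})$ in each of these discs. Take $b'>2b/\nu$.
\end{proof}

Let $s_0\in(s/2,s]$ be a power of $2$ and let $k_0$ be a large constant. A \emph{square of depth $k\ge k_0$} is a closed dyadic square of side $\ell=2^{-k}s_0$ that meets $X\cap K$. There are at most $C4^kn$ of them. Let $B_Q$ be the ball of radius $\ell$ concentric with the square $Q$, and put $\lambda_k=2^{-\lfloor\zeta k/48\rfloor}$.

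We call $Q$ \emph{coarse} if $\lambda_k^4\ell>c_0\epsilon$, and we then put $\lambda=\lambda_k$. Otherwise we call $Q$ \emph{fine} and put $\lambda=\lambda_k^3$. We call $Q$ \emph{good} if $G(z,\ell,\lambda)$ occurs for all $z\in Q\cap\lambda^4\ell\Z^2$, and \emph{bad} otherwise. For a good square we fix one cage for each such $z$. Their inner balls cover $Q$, and their number is at most
\begin{equation}\label{eq:ncages}
4\lambda^{-8}\le4\cdot2^{\zeta k/2}.
\end{equation}
By Lemma~\ref{le:cage}, the event that $Q$ is bad is $p_k$-rare in $B_Q$, where $p_k=C\lambda_k^{b-8}$. We fix $b$ so large that $p_k^\nu\le Ce^{-200k}$. This fixes $N$, and then we choose $k_0$.

\begin{lemma}\label{le:count}
The total number $Z_0$ of bad squares of all depths satisfies $\E[e^{Z_0}]\le e^{Cn}$.
\end{lemma}

\begin{proof}
By monotone convergence we may consider finitely many depths. Go through the bad squares from the smallest to the largest. Keep $Q$ if $2B_Q$ is disjoint from the corresponding balls of the squares already kept. Every bad square then has its center within four of its own side lengths of the center of a kept square of at least the same depth. A kept square of depth $k$ thus accounts for at most $100k$ bad squares. We sum over the possible families of kept squares and apply Proposition~\ref{pr:product} to each. Writing $k(Q)$ for the depth of $Q$, this gives
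\[ \E[e^{Z_0}]\le\prod_Q\big(1+Ce^{100k(Q)}p_{k(Q)}^\nu\big)\le\exp\Big(Cn\sum_k4^ke^{-100k}\Big).\qedhere \]
\end{proof}

\subsection{Chaining}

We link overlapping cells by the generalized parallel law, as in \cite[Lemma~5.16]{AMY}. Here we must also ensure that each cage is paid for only a bounded number of times.

\begin{proof}[Proof of Proposition~\ref{pr:cover}]
Let $x,y$ be the endpoints of $\gamma$, which we may assume to be distinct. Passing to a subpath, we also assume that $\gamma(t)\notin\{x,y\}$ for $0<t<1$.

\textbf{Step 1.} We choose the cells. Almost surely there are only finitely many bad squares. For each $t\in(0,1)$, select a largest good square that contains $\gamma(t)$ and has side $\ell\le\dpath(\gamma(t),\{x,y\})$. Let $P_t\ni\gamma(t)$ be a cell of one of its cages. It is open in the cluster and has $\dpath$-diameter at most $2\lambda^2\ell\le\ell/8$. Hence its closure lies in $\ol V$ and contains neither $x$ nor $y$.

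A selected square of depth $k>k_0$ either has a bad parent or lies within two side lengths of $x$ or $y$. There are boundedly many squares of the second kind at each depth. Therefore
\begin{equation}\label{eq:selected}
\sum_{Q\text{ selected}}2^{-\zeta k(Q)/2}\le C(n+Z_0).
\end{equation}

A cell inherits the depth $k$ and the type of its square. We give it the weight $w=2^{-\zeta k}\Fg_\epsilon(s)$, so that $\Fg_\epsilon(\sigma)\le w$ for $\sigma\le\ell$ by \eqref{eq:decay}.
\begin{itemize}
\item For a coarse cell we have $\ac\le\Fg_\epsilon(\ell)\le w$. By \eqref{eq:mon}, its ports are within $\hd^V_\epsilon$-distance $Cw$ of each other. We define its \emph{anchor} to be its set of ports.
\item A fine cell has $\dpath$-diameter $d\le2\lambda_k^6\ell\le\epsilon/4$, and $\ac d/\epsilon\le\ac(\ell/\epsilon)^\zeta\le w$. We define its anchor to be its closure.
\end{itemize}
Two cells are \emph{adjacent} if their anchors meet, or if both are coarse and their anchors are within $\hd^V_\epsilon$-distance $C_*(w+w')$. Here $w,w'$ are their weights and $C_*$ is a large constant.

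\textbf{Step 2.} We find a chain of adjacent cells. The component of $\gamma^{-1}(P_t)$ containing $t$ is an open interval whose endpoints are mapped to ports. Fix a small $t_0>0$ and take a minimal cover of $[t_0,1-t_0]$ by such intervals. Two consecutive intervals overlap and are not nested. So each of the two corresponding cells $P,P'$ contains a port of the other. If one of them is fine, their anchors meet.

Suppose that both are coarse. If $\partial P\subseteq P'$ and $\partial P'\subseteq P$, then $P\cup P'$ is open and closed in the cluster. This is impossible, because it does not contain $x$. By symmetry we may thus assume that $P'$ has one port in $P$ and another port outside $P$. Either the latter is a port of $P$, or the ports of $P$ separate the two. In the second case, the generalized parallel law gives a port of $P$ within distance $Cw'$ of a port of $P'$. So $P$ and $P'$ are adjacent in all cases.

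\textbf{Step 3.} We sum the weights. Among the chains of adjacent cells $P_t$ that join the first cell of the cover to the last, take a shortest one. Cells with a common port are adjacent, so each point is a port of at most two cells of this chain. The chain therefore uses at most $2N$ cells of any cage. By \eqref{eq:ncages} and \eqref{eq:selected}, its total weight is at most $C(n+Z_0)\Fg_\epsilon(s)$.

A maximal run of fine cells with diameters $d_i\le\epsilon/4$ can be crossed in at most $1+2\sum_id_i/\epsilon$ steps of $\dpath$-length less than $\epsilon$ within $\ol V$. This costs at most $\ac+2\sum_iw_i$. Every run but the last is followed by a coarse cell, whose weight is at least $\ac$. By the triangle inequality, the anchors of the first and last cells are within distance $C((n+Z_0)\Fg_\epsilon(s)+\ac)$.

As $t_0\to0$, these two cells shrink to $x$ and $y$. If $\epsilon=0$ we conclude by continuity, and if $\epsilon>0$ by two further steps of cost $\ac$. Lemma~\ref{le:count} completes the proof with $Z=n+Z_0$.
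\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{th:upper}]
There are $O(\delta^{-2})$ balls of radius $2\delta$ such that every subset of $K$ of diameter at most $\delta$ lies in one of them. Each is covered by $O(n)$ balls of radius $s=\delta/\sqrt n$. Apply Proposition~\ref{pr:cover} to each of these covers. For any $L$ there is $C$ with $\p[Z>Cn]\le e^{-Ln}$. Since $\delta^{-2}\le e^{2n}$, a union bound gives the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:good}]
For small $\epsilon$ we have $\ac\le\epsilon^\zeta\Fm_\epsilon$. Then \eqref{eq:decay} gives $\Fg_\epsilon(s)\le2s^\zeta\Fm_\epsilon$ for $s\le\lambda_0$. For large $u$, apply Theorem~\ref{th:upper} with $n=u\log(4/\delta)$ to each $\delta=2,1,1/2,\dots$. The error probabilities sum to at most $C2^{-u}$. Off these events the supremum is at most $Cu^{1-\zeta/2}$, because $\omega_\epsilon$ is non-decreasing.
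\end{proof}

\section{Proof of sharpness}\label{se:sharp}

In this section $\Fd$ is a non-trivial $\CLE_{\kappa'}$ metric. We first construct many cut points in series. We then show that most of them contribute a distance of typical size, even on the very unlikely event used in the construction.

\subsection{A spiral of cut points}

Suppose that the outer side of a loop touches itself at $x$. The two visits to $x$ split the loop into two closed curves, and $x$ separates the cluster points along the outer side of one from those along the other. Points $x_1,\dots,x_m$ of this kind form a \emph{series} if the time intervals between their two visits are nested in this order. Then $x_j$ separates $x_i$ from $x_l$ for $i<j<l$.

\begin{proposition}\label{pr:spiral}
There are $c_1,C_1>0$ such that the following holds for all large $k$. Let $U$ be a bounded simply connected domain, $z\in U$, and $\delta=\dist(z,\partial U)$. With probability at least $e^{-C_1k^2}$, the $\CLE_{\kappa'}$ in $U$ has an outermost loop contained in $B(z,C_1\delta)$ which carries a series of at least $c_1k^2$ points at mutual distances at least $c_1\delta/k$.
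\end{proposition}

\begin{proof}
\textbf{Step 1.} We force the exploration. Map $(U,z)$ conformally to $(\D,0)$. With positive probability the outermost loop around $0$ lies in a fixed ball $B(0,r_0)$, $r_0<1$, and its inside contains $B(0,c)$. Apply the domain Markov property to $B(0,r_0)$. We find that with positive probability the remaining component containing $0$ contains $B(0,c)$. Its image in $U$ lies in $B(z,C\delta)$ and carries an independent CLE, which we explore towards $z$.

Let $\tau$ be the first time that $\theta=2/k$. Then $\p[\tau\le1]\ge1/2$ for large $k$. Let $T$ be a constant to be chosen in Step~3. By \eqref{eq:theta}, the process $k\theta_{\tau+t/k^2}$ has diffusivity $\kappa'$ and a uniformly bounded drift on $[1,3]$. By the Markov property,
\begin{equation}\label{eq:confine}
\theta_t\in[1/k,3/k]\quad\text{for all }t\in[\tau,\tau+T]
\end{equation}
holds with conditional probability at least $e^{-CTk^2}$. We work on this event and on $\{\tau\le1\}$. During $[\tau,\tau+T]$ the branch draws an arc of one outermost loop.

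Uniformize the domain at time $\tau$, sending $z$ to $0$ and the force point to $1$, and shift time by $\tau$. By Koebe's theorem, the map back to $U$ multiplies distances in $B(0,1/2)$ by a factor comparable to $\delta$. It thus suffices to find, with conditional probability at least $c$, a series of $ck^2$ points in $B(0,1/2)$ at mutual distances at least $1/k$.

\textbf{Step 2.} We show that the domain spirals. Let $G_t$ be the Loewner maps, rotated so that they fix $0$ and $1$. With $\xi_t=e^{i\theta_t}$ we have
\begin{equation}\label{eq:G}
\partial_tG_t=G_t\Big(\frac{\xi_t+G_t}{\xi_t-G_t}-\frac{\xi_t+1}{\xi_t-1}\Big)=\frac{2\xi_tG_t(G_t-1)}{(\xi_t-G_t)(\xi_t-1)}.
\end{equation}
Let $f=G_T^{-1}\colon\D\to\Omega\subseteq\D$. By \eqref{eq:G}, $\partial_t\log G_t'(0)=1+i\cot(\theta_t/2)$. Hence $|f'(0)|=e^{-T}$. By continuity in $T$, the argument of $f$ increases along $(0,1]$ by a total of
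\[ \int_0^T\cot(\theta_t/2)\,dt\ge Tk/2. \]
By \eqref{eq:confine} and \eqref{eq:G}, we have $|\partial_tG_t|\le16k^2|G_t-1|$ as long as $|G_t-1|\le1/(4k)$. Put $S=\lceil17Tk^2\rceil$. Solving the equation backwards shows that $f([1-e^{-S},1])\subseteq B(1,1/(4k))$ for large $k$. The change of argument along $(0,1-e^{-1}]$ is bounded by a universal constant. So the curve
\[ \sigma(u)=f(1-e^{-u}),\qquad 1\le u\le S, \]
has a total change of argument of at least $Tk/3$.

\textbf{Step 3.} We find many places where the spiral has width $1/k$. For integers $1\le j<S$ put $r_j=|\sigma'(j)|$. The discs $B(1-e^{-j},e^{-j}/4)$ are disjoint. By Koebe's theorems, the discs $B(\sigma(j),r_j/16)$ are disjoint subsets of $\Omega$, and $\sigma[j,j+1]$ has length at most $Cr_j$. In particular
\begin{equation}\label{eq:area}
\sum_jr_j^2\le256.
\end{equation}
Call $j$ \emph{inner} if $\sigma[j,j+1]$ meets $B(0,1/4)$. By Cauchy--Schwarz, the other indices contribute at most $C\sum_jr_j\le C'\sqrt T\,k$ to the change of argument, where $C'$ is universal. Fix $T$ with $T/3\ge C'\sqrt T+1$. Since $|\sigma|\ge ce^{-T}$, we obtain
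\[ \sum_{j\text{ inner}}r_j\ge c_2k \]
for some $c_2>0$. The terms with $r_j<c_2k/(4S)$ contribute at most $c_2k/4$. By \eqref{eq:area}, so do the terms with $r_j>1024/(c_2k)$. There is therefore a set $\mathcal J$ of at least $ck^2$ inner indices with $r_j\asymp1/k$. We may assume that they all exceed $k$.

\textbf{Step 4.} We let the loop close. The rest of the loop is the image under $f$ of a chordal $\SLE_{\kappa'}$ in $\D$ from $\xi_T$ to $1$. For $j\in\mathcal J$ let $I_j=\{e^{\pm iv}:e^{-j}\le v\le2e^{-j}\}$, where the sign is chosen so that $I_j$ lies on the outer side of the loop. On $I_j$, the harmonic measure from $1-e^{-j}$ is comparable to normalized length. We have $\dist(\sigma(j),\partial\Omega)\le2r_j$. By the Beurling estimate, there is thus a closed set $I_j'\subseteq I_j$ of at least half the length with
\[ f(I_j')\subseteq\ol{B(\sigma(j),C/k)}\subseteq B(0,1/2). \]

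Map $(\D,\xi_T,1)$ to $(\h,0,\infty)$. Since $e^{-j}\ll1/k$, the arc $I_j$ is sent with bounded distortion onto an interval $\pm[y,y']$ with $3/2\le y'/y\le3$. The first point of $[y,\infty)$ visited by a chordal $\SLE_{\kappa'}$ has density at least $c/y$ on $[y,3y]$ \cite[Proposition~6.34]{Law}. Each $I_j'$ is therefore hit with probability at least some $c_3>0$. Consequently, with probability at least $c_3/2$, at least $c_3|\mathcal J|/2$ of them are hit.

The image of each hit is a point of $\partial\Omega\cap\D$, hence a point of the arc drawn during $[0,T]$. There the outer side of the loop touches itself. The hits move monotonically along the boundary, so these points form a series. The points $\sigma(j)$, $j\in\mathcal J$, have mutual distances at least $c/k$. We can thus keep a positive fraction of the hits so that their mutual distances are at least $1/k$.
\end{proof}

\subsection{Typical distances across most balls}

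Given $\vartheta>0$, we call $z\in\rho\Z^2$ \emph{thin} if some cluster contains points $x\in B(z,\rho)$ and $y\notin B(z,3\rho)$ with $\Fd(x,y)<\vartheta\,\Fm(\rho)$.

\begin{lemma}\label{le:thin}
For all $a,L>0$ there are $\vartheta,\rho_*>0$ such that the following holds for rational $\rho\le\rho_*$. Among any $n$ given points of $\rho\Z^2\cap K'$, more than $an$ are thin with probability at most $e^{-Ln}$.
\end{lemma}

\begin{proof}
Let $G_M(z)$ be the event that there is a set $S$ of at most $M$ points in $A(z,2\rho,3\rho)$ with the following two properties. First, $S$ meets every path crossing this annulus. Second, let $P$ be a component of a cluster minus $S$ which meets $\ol{B(z,\rho)}$ and has non-empty boundary. Then $P\subseteq\ol W$ for a region $W\Subset B(z,6\rho)$ such that
\[ \Fd^W(x,p)\ge\Fm(\rho)/M\qquad\text{for }x\in P\cap\ol{B(z,\rho)},\ p\in\partial P. \]
This event is local in $B(z,6\rho)$. By the generalized parallel law, it implies that $z$ is not thin, provided that $\vartheta$ is small in terms of $M$.

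Fix a disc $\pi\supseteq B(0,8)$. We claim that $\p_{z+3\rho\pi}[G_M(z)]\to1$ as $M\to\infty$, uniformly in $z$ and in small $\rho$. Rescale the disc to $\D$. Only finitely many clusters cross a given annulus, and each has a finite separating set in it \cite[Lemma~5.14]{AMYa}. This lets us choose $S$ as a function of the rescaled loops. We choose $W$ by filling in the component cut out by a second such set in $A(z,4\rho,5\rho)$, so that $P$ has positive distance from the part of the cluster outside $\ol W$. By Section~\ref{se:input}, every sequence of values of $\rho$ has a subsequence along which the rescaled metrics converge to a metric that is positive off the diagonal. For such a limit, the minimum over the finitely many pairs of disjoint compact sets above is positive. This proves the claim.

Let $p>0$. By the claim and Proposition~\ref{pr:rare} with $J=1$, the event $G_M(z)^c$ is $p$-rare in $B(z,48\rho)$ if $M$ is large and $\rho$ is small. Any set of more than $an$ grid points contains $can$ points whose balls of radius $96\rho$ are disjoint. By Proposition~\ref{pr:product}, the probability in the lemma is at most $2^n(Cp^\nu)^{can}$. This is at most $e^{-Ln}$ for small $p$.
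\end{proof}

\subsection{Conclusion}

The almost sure statement requires many independent trials in each cluster.

\begin{lemma}\label{le:components}
Almost surely, for every loop and all sufficiently small $\delta$, at least $\delta^{-1/3}$ of the components inside the loop have inradius larger than $\delta$.
\end{lemma}

\begin{proof}
By Section~\ref{se:tree}, it suffices to treat a final arc of a loop which is the image of a chordal $\SLE_{\kappa'}$ in $\h$ under a conformal map $\varphi$. Let $(g_t)$ be its Loewner maps. For some $c>0$, with probability at least $c$ the curve cuts off by time $1$, on the inner side, a component that does not touch $\R$ and contains a disc of radius $c$.

Let $s=2^{-j}$ and split $[0,1]$ into intervals of length $s$. By the Markov property and scaling, the analogous events for these intervals are independent and have probability at least $c$. By Borel--Cantelli, at least $c/(2s)$ of them occur for all large $j$. Each gives a component whose image under some $g_t$, $t\le1$, contains a disc of radius $c\sqrt s$. We have $|(g_t^{-1})'(x+iy)|\ge y/\sqrt{y^2+4t}$, so by Koebe's theorem the component itself contains a disc of radius $c's$. All these discs lie in the hull at time $1$, where $|\varphi'(w)|\ge c''\operatorname{Im}w$ with a random $c''>0$. We obtain $c/(2s)$ components inside the loop whose inradii are at least a random constant times $s^2$.
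\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
Let $\delta$ be at most a small constant and let $k$ be large. Choose a rational $\rho$ between $c_1\delta/(10k)$ and $c_1\delta/(5k)$. Let $G(\delta,k)$ be the event that every ball of radius $2C_1\delta$ centered in $K$ contains at most $c_1k^2/4$ thin points. Such a ball contains order $k^2$ grid points. By Lemma~\ref{le:thin} and a union bound, for any $L$ we can choose $\vartheta$ so that
\begin{equation}\label{eq:Gc}
\p[G(\delta,k)^c]\le C\delta^{-2}e^{-Lk^2}
\end{equation}
whenever $\delta/k$ is small enough.

Let $\Upsilon\subseteq K$ be the cluster of a loop, and suppose that the event of Proposition~\ref{pr:spiral} occurs in a component inside this loop. Let $x_1,\dots,x_m\in\Upsilon$ be the series, where we may take $m$ even. Choose grid points $z_i$ with $x_i\in B(z_i,\rho)$. They are distinct, and $x_{i+1}\notin B(z_i,3\rho)$. On $G(\delta,k)$, the series law gives
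\[ \Fd(x_1,x_m)\ge\sum_{i\text{ odd}}\Fd(x_i,x_{i+1})\ge\frac{c_1k^2}{5}\,\vartheta\,\Fm(\rho). \]
The outer side of the loop carrying the series is a path in $\Upsilon$ of diameter at most $2C_1\delta$. Hence
\begin{equation}\label{eq:lower}
\omega_\Upsilon(3C_1\delta)\ge ck^2\,\Fm(\delta/k).
\end{equation}

For (i), note that with positive probability $\Upsilon_0\subseteq K$ and the component containing $0$ has inradius larger than a constant. Apply Proposition~\ref{pr:spiral} in this component, with a small constant multiple of $\delta$ in place of $\delta$ and with $k^2=n/(2C_1)$. By \eqref{eq:Gc}, the bound \eqref{eq:lower} holds with probability at least
\[ ce^{-n/2}-C\delta^{-2}e^{-Ln/(2C_1)}. \]
This exceeds $e^{-n}$ if $L$ and $n_0$ are large. Since $\Fm(s)\asymp\Fm(s')$ for $s\asymp s'$, this proves (i).

For (ii), it suffices by monotonicity to let $\delta$ run through the powers of $2$. The upper bound follows from Theorem~\ref{th:upper} with $n=\log\delta^{-1}$ and Borel--Cantelli. For the lower bound take $k^2=\log(\delta^{-1})/(6C_1)$. If $L$ is large, \eqref{eq:Gc} is summable, so $G(\delta,k)$ holds for all small $\delta$. Given a loop, the components inside it carry independent CLEs. In each component of inradius larger than $\delta$, choose a point at distance $\delta$ from the boundary. The event of Proposition~\ref{pr:spiral} then has probability at least $\delta^{1/6}$ in that component. By Lemma~\ref{le:components}, for small $\delta$ it fails in all of them with conditional probability at most $\exp(-\delta^{-1/6})$. So \eqref{eq:lower} holds for all small $\delta$, almost surely for each of the countably many clusters in $K$.
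\end{proof}

\section{Smallest distances of the geodesic metric}\label{se:geo}

We now prove Theorem~\ref{th:geodesic}. The role of the spiral is played by an arc that advances with few detours.

\begin{lemma}\label{le:straight}
Let $U,z,\delta$ be as in Proposition~\ref{pr:spiral} and let $n\ge1$ be an integer. With probability at least $e^{-Cn}$, an outermost loop has an arc whose endpoints are at distance at least $c\delta$ and which is covered by $n$ balls of radius $C\delta/n$.
\end{lemma}

\begin{proof}
With positive probability, the exploration towards $z$ reaches $\theta=\pi$ by time $1$. The rest of the current loop is then the image of a chordal $\SLE_{\kappa'}$ $\eta$ in $\h$ under a conformal map $\varphi$ with $|\varphi'(i)|\asymp\delta$. We claim that there are $M,p>0$ such that the following holds for all $y,\rho>0$. If $\tau$ is the first time that $\eta$ reaches height $y$, then with conditional probability at least $p$ it reaches height $y+\rho$ before leaving $B(\eta(\tau),M\rho)$.

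With positive probability $\eta$ first reaches height $1$ in $[-1,1]+i$. Apply the claim $n$ times from there with $\rho=1/(2Mn)$. The resulting arc stays in a fixed compact subset of $\h$, rises by $1/(2M)$, and is covered by $n$ balls of radius $1/(2n)$. The lemma then follows from Koebe's theorem.

To prove the claim, translate and scale so that $\eta(\tau)=0$ and $\rho=1$. The remaining domain $H$ contains the upper half-plane. Let $g\colon H\to\h$ be conformal, fix $0$ and $\infty$, and satisfy $|g(2i)|=1$. A Brownian motion from $2i$ can pass around $0$ in either direction, so both sides of $\partial H$ have harmonic measure at least $c$. Thus $g(2i)$ lies in a fixed compact subset of $\h$, and $g(B(2i,1/2))$ contains a ball of constant radius around it. There are therefore $p,R>0$ such that, with probability at least $2p$, the image curve hits this ball before leaving $B(0,R)$.

Let $\Xi$ be the arc of $H\cap\partial B(0,M_1)$ containing $iM_1$. It separates $0$ and $2i$ from $\infty$. By the Beurling estimate, its harmonic measure from $2i$ tends to $0$ uniformly as $M_1\to\infty$. So $g(\Xi)$ misses $B(0,R)$ for a large constant $M_1$. With probability at least $2p$, the curve thus reaches height $1$ before hitting $\Xi$.

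The only component of $H\cap A(0,M_1,M)$ that can separate $0$ from $\infty$ is the one containing the upper half of the annulus, and it lies beyond $\Xi$. A crossing of the annulus before the hitting time of $\Xi$ is therefore an unforced crossing in the sense of \cite{KS}. For $\SLE_{\kappa'}$ with $\kappa'<8$, the probability of an unforced crossing is $O((M_1/M)^c)$, uniformly in the domain \cite[Section~1.4 and Proposition~2.6]{KS}. It is at most $p$ for large $M$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:geodesic}]
We may take $n$ to be an integer. Choose a rational $\rho$ between $\delta/(20n)$ and $\delta/(10n)$. Join two points of $\rho\Z^2$ if their distance is less than $2\rho$. The grid points within distance $\rho$ of a given path form a connected set. The number of connected sets of at most $m$ points in $K'$ is at most $\rho^{-2}C^m$. This is $e^{O(n)}$ when $m=O(n)$ and $n\ge\log\delta^{-1}$.

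By Lemma~\ref{le:thin} with $a=1/2$ and large $L$, the following holds with probability at least $1-e^{-n}$: every connected set of $n$ points has at least $n/2$ points that are not thin. Let $x,y$ lie in a cluster $\Upsilon\subseteq K$, with $\dpath(x,y)\ge\delta$. A geodesic between them has diameter at least $\delta$, so it meets the balls $B(z,\rho)$ of a connected set of $n$ points. Among these we can choose $cn$ points that are not thin and whose balls $\ol{B(z,3\rho)}$ are disjoint. The geodesic has length at least $\vartheta\,\Fm(\rho)$ in each of these balls. Hence
\[ \Fd(x,y)\ge cn\rho^\alpha\ge c'\delta^\alpha n^{1-\alpha}. \]
This gives the first estimate. With $n=\lceil\log\delta^{-1}\rceil$ and Borel--Cantelli, it also gives the almost sure lower bound.

For the converse, apply Proposition~\ref{pr:cover} to the union of the balls $B(z,\rho)$ over each connected set of at most $Cn$ points. A union bound shows the following for any $L$. With probability at least $1-e^{-Ln}$, every path in $K$ that is covered by such a union has its endpoints within distance $C'\delta^\alpha n^{1-\alpha}$, where $C'$ depends on $L$. Now apply Lemma~\ref{le:straight} with a large constant multiple of $\delta$ in place of $\delta$, and with $\lfloor cn\rfloor$ in place of $n$ for a small $c$. With probability at least $e^{-n/6}$, the outer side of the resulting arc is a path of this kind whose endpoints are at distance at least $\delta$.

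We conclude as in the proof of Theorem~\ref{th:sharp}. One trial in the component containing $0$ gives the second estimate. Taking $n=\lceil\log\delta^{-1}\rceil$ and making independent trials in the components of Lemma~\ref{le:components} gives the almost sure upper bound.
\end{proof}

\begin{thebibliography}{DMMY26}

\bibitem[AG21]{AG} M.~Ang and E.~Gwynne. Liouville quantum gravity surfaces with boundary as matings of trees. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 57, 2021.

\bibitem[AHPS23]{AHPS} J.~Aru, N.~Holden, E.~Powell, and X.~Sun. Brownian half-plane excursion and critical Liouville quantum gravity. \emph{J. Lond. Math. Soc.} 107, 2023. arXiv:2109.00275.

\bibitem[AMY25a]{AMYa} V.~Ambrosio, J.~Miller, and Y.~Yuan. Multiple SLE$_\kappa$ from CLE$_\kappa$. arXiv:2503.08958.

\bibitem[AMY25b]{AMY} V.~Ambrosio, J.~Miller, and Y.~Yuan. Tightness of approximations to metrics on non-simple conformal loop ensemble gaskets. arXiv:2507.15589.

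\bibitem[BHS23]{BHS} O.~Bernardi, N.~Holden, and X.~Sun. Percolation on triangulations: a bijective path to Liouville quantum gravity. \emph{Mem. Amer. Math. Soc.} 289, 2023.

\bibitem[DMMY26]{DMMY} I.~{\DJ}ankovi\'c, M.~Markering, J.~Miller, and Y.~Yuan. The scaling limit of random walk and the intrinsic metric on planar critical percolation. arXiv:2604.14122.

\bibitem[DMS21]{DMS} B.~Duplantier, J.~Miller, and S.~Sheffield. Liouville quantum gravity as a mating of trees. \emph{Ast\'erisque} 427, 2021.

\bibitem[GHS23]{GHS} E.~Gwynne, N.~Holden, and X.~Sun. Mating of trees for random planar maps and Liouville quantum gravity: a survey. \emph{Panor. Synth\`eses} 59, 2023.

\bibitem[GMQ21]{GMQ} E.~Gwynne, J.~Miller, and W.~Qian. Conformal invariance of CLE$_\kappa$ on the Riemann sphere for $\kappa\in(4,8)$. \emph{Int. Math. Res. Not.}, 2021.

\bibitem[GMS19]{GMS} E.~Gwynne, J.~Miller, and S.~Sheffield. Harmonic functions on mated-CRT maps. \emph{Electron. J. Probab.} 24, 2019.

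\bibitem[HL22]{HL} N.~Holden and M.~Lehmkuehler. Liouville quantum gravity weighted by conformal loop ensemble nesting statistics. arXiv:2204.09905.

\bibitem[HY22]{HY} N.~Holden and Y.~Yuan. Regularity of the Schramm--Loewner evolution: up-to-constant variation and modulus of continuity. arXiv:2211.15609.

\bibitem[Kis14]{Kiss} D.~Kiss. Large deviation bounds for the volume of the largest cluster in 2D critical percolation. \emph{Electron. Commun. Probab.} 19, 2014.

\bibitem[KS17]{KS} A.~Kemppainen and S.~Smirnov. Random curves, scaling limits and Loewner evolutions. \emph{Ann. Probab.} 45, 2017.

\bibitem[Law05]{Law} G.~F. Lawler. \emph{Conformally invariant processes in the plane}. American Mathematical Society, 2005.

\bibitem[MQ20]{MQ} J.~Miller and W.~Qian. The geodesics in Liouville quantum gravity are not Schramm--Loewner evolutions. \emph{Probab. Theory Related Fields} 177, 2020.

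\bibitem[MS17]{MS17} J.~Miller and S.~Sheffield. Imaginary geometry IV: interior rays, whole-plane reversibility, and space-filling trees. \emph{Probab. Theory Related Fields} 169, 2017.

\bibitem[MY25a]{MYa} J.~Miller and Y.~Yuan. Existence and uniqueness of the conformally covariant geodesic metric on non-simple conformal loop ensemble gaskets. arXiv:2508.10470.

\bibitem[MY25b]{MYb} J.~Miller and Y.~Yuan. Existence and uniqueness of the canonical Brownian motion in non-simple conformal loop ensemble gaskets. arXiv:2512.04807.

\bibitem[She09]{She09} S.~Sheffield. Exploration trees and conformal loop ensembles. \emph{Duke Math. J.} 147, 2009.

\end{thebibliography}

\end{document}
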